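\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\begin{center}
{\Large How Far Can Extra Dimensions Shift the Neutrino Speed?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ammosov and Volkov proposed two signals of extra dimensions: a neutrino speed
that rises above $c$ through see-saw mixing with a faster sterile world, and
a speed that falls below $c$ because of space-time foam.

For the first effect we prove that mass mixing with any number of faster
fermions cannot make the phase velocity grow with energy. With heavy sterile
states, the SN1987A limit then extends to all higher energies.

Our main result concerns the second effect. If neutrinos are slow, cosmic-ray
protons radiate $\nu\bar\nu$ pairs. We derive a lower bound on the energy loss
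which keeps the proton mass and structure and holds down to threshold. It
assumes ordinary energy-momentum conservation and Lorentz-invariant nucleons.
For $1-v=\delta$, $E/M$ and $(E/\tilde M)^2$, the arrival of 3~EeV protons
gives
\[
\delta<7.4\cdot10^{-20},\qquad M>5.1\cdot10^{27}\GeV,\qquad
\tilde M>2.4\cdot10^{18}\GeV .
\]
These improve the 2026 limits from electron stability by factors of about
$40$, $6\cdot10^{5}$ and $9\cdot10^{4}$. For an arbitrary monotonic slowing
law we find $1-v<1.3\cdot10^{-19}$ up to 75~PeV. When nucleons are slowed as
well, we obtain only a threshold estimate, which gives similar $M$ and
$\tilde M$.
\end{abstract}

\section{Extra dimensions, limiting speeds and the stability of fast particles}

Fields that occupy different parts of a higher-dimensional space need not
share a limiting speed. Ammosov and Volkov \cite{AV} discussed two ways in
which neutrinos could reveal extra dimensions. Large dimensions might carry
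heavy sterile matter with a limiting speed $c_{hid}\gg c$, and see-saw mixing
was conjectured to pass more and more of this speed to neutrinos as their
energy grows. Small dimensions might slow neutrinos through the recoil of a
space-time foam \cite{EMN}. With $c=1$, the usual laws for the second effect
are
\begin{equation}
1-v=\delta,\qquad 1-v=E/M,\qquad 1-v=(E/\tilde M)^2 , \label{laws}
\end{equation}
which we label $n=0,1,2$. The tests proposed in \cite{AV} were measurements of
the time of flight.

The strongest limits now come from stability, since a particle radiates any
quanta that it couples to and outruns. This argument was applied to cosmic
rays for slow photons in \cite{ColG} and for slow gravitons in \cite{MN}.
Cohen and Glashow \cite{CG} applied it to fast neutrinos, which emit $e^+e^-$
pairs.

Slow neutrinos do not decay in this way, and they are much less constrained.
Altschul \cite{Alt} and D\'\i az, Kosteleck\'y and Mewes \cite{DKM} gave
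kinematic estimates based on $p\to ne^+\nu$. The closest work is that of
Bustamante, Carmona, Cort\'es, Gkioni and Reyes \cite{Bus}. They found the
threshold for $e\to e\nu\bar\nu$, computed its rate for a massless electron,
and applied it to the electrons of the Crab Nebula. They also remarked,
without a calculation, that ultra-high-energy protons would suffer larger
losses.

To turn this remark into a limit one has to deal with three problems. The
proton has form factors. The best limit comes from the threshold region, where
its mass cannot be neglected. Finally, the rate changes at leading order under
small Lorentz-violating modifications of the weak vertex \cite{BL}. We handle
all three by isolating a positive part of the rate which depends only on the
measured axial form factor.

Section 2 shows that the see-saw does not give the conjectured rise. Section 3
derives the bound on the proton energy loss, and Section 4 compares the
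resulting limits with the existing ones.

\section{Fast neutrinos and large extra dimensions}

We formulate the conditions of \cite{AV} as follows.
\begin{itemize}
\item The active neutrinos and any finite number of sterile states, such as
Kaluza--Klein modes, are Weyl fields.
\item Their kinetic terms are of first order, with a Hermitian matrix of
limiting speeds $C\ge1$. An example is
$C={\rm diag}(1,1,1,c_{hid},\dots,c_{hid})$.
\item They mix through an arbitrary complex symmetric mass matrix ${\cal M}$.
\end{itemize}
At momentum $k>0$ and for one helicity, the energies are the positive
eigenvalues of
\begin{equation}
H(k)=\begin{pmatrix}kC&{\cal M}^\dagger\\ {\cal M}&-kC^*\end{pmatrix}.
\end{equation}
The other helicity has the same spectrum. Since $H$ is Hermitian and linear in
$k$, the eigenvalues form analytic branches $E(k)$. On each branch let
$v=dE/dk$, and let $\epsilon=E/k-1$ be the excess of the phase velocity.

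\begin{prop}
On every positive branch $\epsilon(k)$ is non-negative and non-increasing, and
\begin{equation}
|v(k)-1|\le\epsilon(k)\le\epsilon(k_0)\qquad\mbox{for all }k\ge k_0 .
\label{norise}
\end{equation}
\end{prop}

\begin{proof}
Let $(u,w)$ be a unit eigenvector, so that $(E-kC)u={\cal M}^\dagger w$ and
$(E+kC^*)w={\cal M}u$. The second equation shows that $u\ne0$. Put
$r=u^\dagger{\cal M}^\dagger w$. The first equation shows that $r$ is real,
and together they give
\[
0\le w^\dagger(E+kC^*)w=r=u^\dagger(E-kC)u\le(E-k)\,u^\dagger u .
\]
Hence $E\ge k$ and $0\le r\le E-k$. By the Hellmann--Feynman theorem
$kv=E-2r$, and therefore $1-\epsilon\le v\le1+\epsilon$. Finally,
$k\,d\epsilon/dk=v-1-\epsilon\le0$.
\end{proof}

No expansion in the mixing was used, and the bound does not depend on the
number of sterile fields.

Now take the regime of \cite{AV}: a common speed $c_{hid}\gg1$, sterile masses
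$M_j\ge M_s$ above the electroweak scale, and Dirac masses $m_{j\alpha}\ll M_s$.
The unmixed sterile levels $(c_{hid}^2k^2+M_j^2)^{1/2}$ lie at least
$M_s(1-c_{hid}^{-2})^{1/2}$ above $E=k$. There is thus no level crossing, and
the three light branches remain active at all momenta. To second order in the
Dirac masses, their values of $\epsilon$ are the eigenvalues of
\begin{equation}
\epsilon_{\alpha\beta}(k)=\sum_j
\frac{(c_{hid}-1)\,m^*_{j\alpha}m_{j\beta}}{M_j^2+(c_{hid}^2-1)k^2}.
\label{seesaw}
\end{equation}

Let $k_0=10$~MeV and suppose that $c_{hid}k_0\ll M_s$. Then (\ref{seesaw}) is
constant near $k_0$, so $\epsilon(k_0)=v(k_0)-1$. The corrections are of
relative order $(c_{hid}k_0/M_s)^2$, apart from a negligible term
$m_\nu^2/k_0^2$. SN1987A gives $|v(k_0)-1|\lesssim2\cdot10^{-9}$ \cite{Longo},
and oscillations force the three speeds to agree far more closely than this
\cite{ColG}. Proposition 1 now gives
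\begin{equation}
|v-1|\lesssim2\cdot10^{-9}\qquad\mbox{at every energy above 10 MeV}.
\label{sn}
\end{equation}
In particular, no rise occurs at the electroweak scale.

The limit (\ref{sn}) does not follow from the pair-emission limits. For one
generation, (\ref{seesaw}) gives $E^2-k^2<2m_D^2/(c_{hid}+1)$, where $m_D$ is
the Dirac mass. If this is below $4m_e^2$, the decay $\nu\to\nu e^+e^-$ is
closed at all energies. Models with light sterile states \cite{light} lie
outside the scope of (\ref{sn}), because their active content can move from
one branch to another.

\section{Slow neutrinos and small extra dimensions}

Write the energies of a neutrino and of its antineutrino as $k-\Delta(k)$ and
$k-\bar\Delta(k)$, neglecting their mass. The laws (\ref{laws}) correspond to
\begin{equation}
\Delta=\delta\,k,\qquad \Delta=\frac{k^2}{2M},\qquad
\Delta=\frac{k^3}{3\tilde M^2}. \label{Delta}
\end{equation}
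We work under the following conditions, which parallel those of \cite{CG,Bus}.
\begin{itemize}
\item Energy and momentum are additive and conserved. The dispersion laws are
isotropic in the cosmic frame, and $|1-v|\ll1$.
\item Nucleons are Lorentz invariant. We return to this condition in
Section 4.
\item The neutral current has its standard form, up to isotropic corrections
of relative order $1-v$.
\end{itemize}
One slow species is enough for all that follows.

The amplitude for $p(P)\to p(P')\,\nu(k_1)\,\bar\nu(k_2)$ is
$G_FL\cdot J/\sqrt2$. Here $L^\mu=\bar u_1\gamma^\mu(1-\gamma_5)v_2$ is built
from ordinary helicity spinors, and
\begin{equation}
J^\mu=\bar u'\Big[G_M\gamma^\mu-F_2\frac{(P+P')^\mu}{2m}
-F_A\gamma^\mu\gamma_5+F_Pq^\mu\gamma_5\Big]u ,
\end{equation}
where $m$ is the proton mass and $q=P-P'$. Both protons are on the usual mass
shell. The form factors are therefore the ordinary real functions of
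$Q^2=-q^2>0$ that enter elastic scattering.

We need only $F_A$. Apart from a strange-quark term of about ten per cent or
less, it is half the charged-current axial form factor,
$F_A\simeq0.635\,(1+Q^2/M_A^2)^{-2}$ with $M_A\simeq1.03$~GeV \cite{BEM}. This
equals $0.58$ at $Q^2=0.05\GeV^2$ and $0.087$ at $1.8\GeV^2$. We use the weaker
statements
\begin{equation}
F_A\ge0.5\ \ (Q^2\le0.05\GeV^2),\qquad F_A\ge0.05\ \ (Q^2\le1.8\GeV^2).
\label{FA}
\end{equation}

From now on $P$ denotes the magnitude of the proton momentum. Let the pair
carry momentum $xP$, and let the neutrino take a fraction $z$ of it. Define
\begin{equation}
S=2xP\big[\Delta(zxP)+\bar\Delta((1-z)xP)\big],\quad
Q_0^2=\frac{x^2m^2}{1-x},\quad \zeta=\min(z,1-z).
\end{equation}
We use the collinear expansion, as in \cite{Car}. Its relative errors are of
order $1-v$ and $m^2/P^2$. The ratio of these two quantities is kept exactly.

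\begin{prop}
The mean rate of momentum loss $b=-dP/dt$ satisfies
\begin{equation}
b\ge\frac{G_F^2}{16\pi^3}\int x\,dx\,\zeta^2dz\int_{Q_0^2}^{S}dQ^2\,
(S-Q^2)\,F_A^2(Q^2)\Big[m^2+\frac{1-x}{x^2}\,Q^2\Big], \label{master}
\end{equation}
where the integral covers the region $S>Q_0^2$. The bracket is at least
$2m^2$.
\end{prop}

\begin{proof}
Take the third axis along $\vec q=\vec k_1+\vec k_2$. The two protons then have
the same transverse momentum $p_\perp$, and the leptons have transverse momenta
$\pm\vec\kappa$. Put $s=\kappa^2/[z(1-z)]$. Expanding the four energies gives
\begin{equation}
Q^2=\frac{x^2(m^2+p_\perp^2)}{1-x},\qquad
E_{\rm in}-E_{\rm out}=\frac{S-Q^2-s}{2xP}. \label{kin}
\end{equation}
Thus $s=S-Q^2$ and $Q_0^2\le Q^2\le S$. The volume elements are
\[
d^3q=\pi(1-x)P\,dx\,dQ^2,\qquad d^3k_1=\pi xPz(1-z)\,dz\,ds .
\]
The four normalization factors $2E$ have the product $16P^4x^2(1-x)z(1-z)$.
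Including $(2\pi)^{-5}$ and a factor $2xP$ from the energy delta function, we
obtain
\begin{equation}
d\Gamma=\frac{G_F^2}{512\pi^3P}\,\langle|L\cdot J|^2\rangle\,dx\,dz\,dQ^2 .
\label{rate}
\end{equation}
The brackets denote a sum over the final spin and an average over the initial
spin and over the azimuth $\phi$ of $\vec\kappa$.

Neither $J$ nor the constraint (\ref{kin}) depends on $\phi$. Up to a common
phase, $L^0$ and $L^3$ are independent of $\phi$, while
$L_\pm=(L^1\pm iL^2)/\sqrt2$ vary as $e^{\pm i\phi}$. The average is therefore
a sum of three non-negative terms. We drop the longitudinal one,
$|L^0J^0-L^3J^3|^2$.

For a $V-A$ pair the two values of $|L_\pm|^2$ are $2s(1\pm\cos\theta^*)^2$,
where $\theta^*$ is the emission angle in the rest frame of the two null
vectors $(k_i,\vec k_i)$. Since $\cos\theta^*=2z-1$, these values are $8sz^2$
and $8s(1-z)^2$. Hence
\begin{equation}
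\langle|L\cdot J|^2\rangle\ge8s\,\zeta^2\,W_T,\qquad
W_T=\langle|J^1|^2+|J^2|^2\rangle . \label{trans}
\end{equation}

The term $F_P$ has no transverse component. The interference of the vector and
axial currents is an antisymmetric tensor and does not enter $W_T$. The square
of the vector current contributes a non-negative amount. The square of the
axial current is
\[
2F_A^2\big[P^\mu P'^\nu+P'^\mu P^\nu-g^{\mu\nu}(P\cdot P'+m^2)\big],
\qquad P\cdot P'=m^2+Q^2/2 .
\]
Taking its transverse trace and using (\ref{kin}), we find
\[
W_T\ge F_A^2(8m^2+4p_\perp^2+2Q^2)\ge4F_A^2\Big[m^2+\frac{1-x}{x^2}Q^2\Big].
\]
Insert this and (\ref{trans}) into $b=\int xP\,d\Gamma$. The last claim follows
from $Q^2\ge Q_0^2$.
\end{proof}

The dependence on the vertex found in \cite{BL} lies in the term that we
dropped. There $L^0J^0$ and $L^3J^3$ nearly cancel, so a correction of relative
order $1-v$ to either of them matters. The transverse terms have no such
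cancellation.

We can check (\ref{rate}) against a known case. Take a massless left-handed
emitter with unit $V-A$ coupling, and a constant $\delta$, so that
$S=2\delta x^2P^2$. Then $W_T=8Q^2[1+(1-x)^2]/x^2$, and with the standard
vertex the longitudinal term is $64z(1-z)(1-x)(S-2s)^2/x^2$. Integrating all
three terms over $z$ and $Q^2$ gives
\[
\frac{d\Gamma}{dx}=\frac{G_F^2P^5(2\delta)^3}{144\pi^3}\,x^4(3-3x+x^2).
\]
The couplings of \cite{BL} supply a further factor $1/8$. In units of
$G_F^2P^5(2\delta)^3/192\pi^3$ we then get $\Gamma=17/420$ and $b/P=11/336$.
These are the coefficients in Eqs.~(23) and (24) of that paper.

Next we show that the loss is already large close to threshold. For the laws
(\ref{Delta}) put
\begin{equation}
\lambda=\frac{2P\Delta(P)}{C_nm^2},\qquad C_0=1,\quad C_1=4,\quad
C_2=\frac{27}{4}. \label{lambda}
\end{equation}
For $\bar\Delta=(-1)^n\Delta$ the threshold is $\lambda=1$, as found for
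electrons in \cite{Bus}.

\begin{prop}
Let $\bar\Delta=\Delta$ for $n=0$, and let $\bar\Delta\ge-\Delta$ for $n=1,2$.
If $\lambda\ge3/2$, then
\begin{equation}
b>1.4\cdot10^{-23}\GeV^2>2\ {\rm EeV/pc}. \label{b1}
\end{equation}
The same holds with $\nu$ and $\bar\nu$ interchanged.
\end{prop}

\begin{proof}
We have $S/Q_0^2\ge\lambda f(x)g(z)$ with $f=C_nx^n(1-x)$. Here $g=1$ for
$n=0$, and $g=z^{n+1}-(1-z)^{n+1}$ otherwise. Keep only the following regions,
in which $I_x=\int x^5(1-x)^{-2}dx$ and $I_z=\int\zeta^2dz$.
\[
\begin{array}{c|c|c|c|c|c|c}
n&x&z&f\ge&g\ge&I_x\ge&I_z\\ \hline
0&[0.1,0.2]&[0,1]&0.8&1&1.05\cdot10^{-5}&1/12\\
1&[0.4,0.6]&[0.95,1]&0.96&0.9&0.0197&1/24000\\
2&[0.6,0.7]&[0.95,1]&0.972&0.857&0.073&1/24000
\end{array}
\]
In each case $S\ge1.2\,Q_0^2$ and $I_xI_z\ge8\cdot10^{-7}$.

Restrict $Q^2$ to $[Q_0^2,1.2\,Q_0^2]$. This interval lies below $1.8\GeV^2$,
and the integral of $S-Q^2$ over it is at least $0.02\,Q_0^4$. Replacing the
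bracket in (\ref{master}) by $2m^2$ and using (\ref{FA}), we get
\[
b\ge\frac{G_F^2m^6}{400\pi^3}\,(0.05)^2I_xI_z
\ge(7.4\cdot10^{-15}\GeV^2)\,(2\cdot10^{-9}).
\]
Finally, $1\ {\rm pc}=1.56\cdot10^{32}\GeV^{-1}$. The weight $\zeta$ is
symmetric under $z\to1-z$, which gives the last statement.
\end{proof}

A foam need not give a pure power law, so we also treat an arbitrary shape.

\begin{prop}
Let $1\GeV\le k\le P/20$. Suppose that $\Delta(k')/k'$ and $\bar\Delta(k')/k'$
are both at least
\begin{equation}
\frac{5m^2}{8P^2}+\frac{\mu^2}{k^2},\qquad \mu^2=2\cdot10^{-5}\GeV^2,
\label{octave}
\end{equation}
throughout $k\le k'\le2k$. Then, whatever the dispersion law elsewhere,
\begin{equation}
b>1.6\cdot10^{21}\ {\rm eV/Mpc}. \label{b2}
\end{equation}
\end{prop}

\begin{proof}
Keep only $k_1,k_2\in[k,2k]$, and put $K=k_1+k_2=xP$. Then $x\le1/5$, so
$Q_0^2\le5K^2m^2/4P^2$. It follows that $S-Q_0^2\ge h$, where
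$h=2K^2\mu^2/k^2$.

Restrict $Q^2$ to $[Q_0^2,Q_0^2+h]$. This interval lies below $0.05\GeV^2$, so
$F_A^2\ge1/4$. The integral of $Q^2(S-Q^2)$ over it is at least $h^3/6$. Keep
the second term of the bracket in (\ref{master}), and use $1-x\ge4/5$ and
$dx\,dz/x=dk_1dk_2/K^2$. Then
\[
b\ge\frac{G_F^2\mu^6}{60\pi^3k^6}\int_k^{2k}\!\!\int_k^{2k}
\min(k_1,k_2)^2(k_1+k_2)^2\,dk_1dk_2 .
\]
The double integral equals $821k^6/45>18k^6$. Hence
$b>0.3\,G_F^2\mu^6/\pi^3=1.05\cdot10^{-26}\GeV^2$, which gives (\ref{b2}).
\end{proof}

\section{Experimental limits}

The best accelerator sensitivities projected in \cite{AV} were those of a
neutrino factory. Since then, accelerator timing has reached
$|v-1|\sim10^{-6}$ \cite{MINOS}, and the flare of TXS~0506+056 has supplied a
cosmological baseline \cite{TXS}. For a constant superluminal speed, the event
KM3-230213A gives $v^2-1<4.2\cdot10^{-22}$ \cite{KM3}.

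For slow neutrinos, Ref.~\cite{Bus} writes
$\Delta=|\eta_n|k^{n+1}/2M_{\rm P}^n$ with $M_{\rm P}=1.22\cdot10^{19}$~GeV.
From 2.34~PeV electrons it obtains, at 95\% CL,
\[
|\eta_0|\lesssim5.8\cdot10^{-18},\qquad |\eta_1|\lesssim1.4\cdot10^{-3},\qquad
|\eta_2|\lesssim1.3\cdot10^{11}.
\]
The estimates of \cite{Alt,DKM} are $\delta\lesssim10^{-11}$ and
$\Delta/k^3\lesssim10^{-33}\GeV^{-2}$. They assume protons of $10^{20}$~eV,
which present composition data do not establish.

We use a much lower energy. The cosmic-ray composition is lightest at
2--3~EeV, where the distributions of shower depths show a large proton
fraction \cite{Auger}. The near isotropy of this component points to an
extragalactic origin \cite{Aniso}. Our observational input is the following.
\begin{quote}
Protons arrive with momenta of at least $P_0=3$~EeV after travelling 1~Mpc or
more, having started below $10^{21}$~eV.
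\end{quote}

If the hypothesis of Proposition 3 or 4 holds at $P_0$, it holds for all
$P\ge P_0$. The loss over 1~Mpc would then exceed the initial energy, in
contradiction with the input. Fluctuations do not help, because the regions
kept in the proofs give thousands of emissions over this distance. For
Proposition 3 a path of a few kpc would be enough.

Therefore $\lambda(P_0)<3/2$, that is,
\begin{equation}
\delta<\frac{3m^2}{4P_0^2},\qquad M>\frac{P_0^3}{6m^2},\qquad
\tilde M>\frac{4P_0^2}{9\sqrt3\,m}. \label{result}
\end{equation}
In the notation of \cite{Bus} this reads $|\eta_0|<1.5\cdot10^{-19}$,
$|\eta_1|<2.4\cdot10^{-9}$ and $|\eta_2|<17$.

\begin{table}[ht]
\centering
\caption{Upper limits on $\delta$ and lower limits on $M$ and $\tilde M$ for
slow neutrinos. A star marks an earlier limit.}
\label{t1}
\begin{tabular}{|l|c|c|c|}\hline\hline
Method&$\delta$&$M$, GeV&$\tilde M$, GeV\\ \hline\hline
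Neutrino factory, projected \cite{AV}
 &$3\cdot10^{-10}$&$7.1\cdot10^{10}$&$2.2\cdot10^{6}$\\ \hline
TXS 0506+056 timing$^\star$ \cite{TXS}
 &$\sim10^{-11}$&$3\cdot10^{16}$&$10^{11}$\\ \hline
$p\to ne^+\nu$ at 100 EeV$^\star$ \cite{Alt,DKM}
 &$10^{-11}$&--&$1.8\cdot10^{16}$\\ \hline
$e\to e\nu\bar\nu$ at 2.34 PeV$^\star$ \cite{Bus}
 &$2.9\cdot10^{-18}$&$8.7\cdot10^{21}$&$2.8\cdot10^{13}$\\ \hline\hline
$p\to p\nu\bar\nu$ at 3 EeV, this work
 &$7.4\cdot10^{-20}$&$5.1\cdot10^{27}$&$2.4\cdot10^{18}$\\ \hline\hline
\end{tabular}
\end{table}

Table~\ref{t1} compares the limits, and we note three points.
\begin{itemize}
\item Relative to the best earlier entry in each column, the gains are about
$40$, $6\cdot10^5$ and $130$. The quadratic scale reaches the reduced Planck
mass.
\item Part of the gain over \cite{Bus} comes from working near threshold.
However, no refinement with the same electrons can match our $M$ and
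$\tilde M$. At 2.34~PeV their decay is forbidden once $M>1.3\cdot10^{25}$~GeV
or $\tilde M>3.4\cdot10^{15}$~GeV.
\item In effective field theory the linear term has opposite signs for $\nu$
and $\bar\nu$, and our limit on $M$ holds for either sign. KM3-230213A gives
about $10^{30}$~GeV \cite{Sat}, but only if that one particle was the fast
member of the pair, which is not known.
\end{itemize}

The limits (\ref{result}) are exclusions for a given $P_0$, and their
uncertainty is that of $P_0$. Lowering the energy scale by its 14\% systematic
error weakens them by factors of 1.4, 1.6 and 1.4. Table~\ref{t2} shows that
all three still improve on the earlier limits if only 1~EeV protons are
accepted.

\begin{table}[ht]
\centering
\caption{Dependence of the limits on the proton momentum.}
\label{t2}
\begin{tabular}{|l|c|c|c|}\hline\hline
$P_0$&$\delta$&$M$, GeV&$\tilde M$, GeV\\ \hline\hline
1 EeV&$6.7\cdot10^{-19}$&$1.8\cdot10^{26}$&$2.7\cdot10^{17}$\\ \hline
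3 EeV&$7.4\cdot10^{-20}$&$5.1\cdot10^{27}$&$2.4\cdot10^{18}$\\ \hline
10 EeV, if protons are confirmed
 &$6.7\cdot10^{-21}$&$1.8\cdot10^{29}$&$2.7\cdot10^{19}$\\ \hline\hline
\end{tabular}
\end{table}

Proposition 4 removes the assumption of a power law. Let $\bar\Delta=\Delta$.
For every $k$ between 1~GeV and 150~PeV we must have
\begin{equation}
\min_{k\le k'\le2k}\frac{\Delta(k')}{k'}<6.2\cdot10^{-20}
+2\cdot10^{-5}\Big(\frac{\rm GeV}{k}\Big)^2 . \label{envelope}
\end{equation}
Suppose further that $\Delta(0)=0$ and that $1-v=\Delta'$ is non-negative and
non-decreasing. For $k'\ge2E$ we then have
$\Delta(k')\ge(k'-E)[1-v(E)]\ge k'[1-v(E)]/2$. Taking $k=150$~PeV in
(\ref{envelope}) gives, apart from the ordinary mass term,
\begin{equation}
1-v(E)<1.3\cdot10^{-19}\qquad\mbox{for all }E\le75\ {\rm PeV}. \label{any}
\end{equation}

It remains to discuss slow nucleons. The foam effect in \cite{AV} was meant to
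be universal, and a universal law is the escape left open in \cite{Bus,Lam}.
For $n=0$, a rescaling of lengths shows that our limit applies to the
difference of the proton and neutrino limiting speeds. For $n=1,2$ we have no
bound on the rate, because the structure of hadrons may change. What follows
is a threshold estimate, and it assumes that an open channel is fast on the
scale of 1~Mpc.

Let a nucleon have the energy deficit $\rho\Delta$, so that $\rho=1$ is the
universal case. Consider first $\rho\le1/4$. As $z\to1$, the kinematics
(\ref{kin}) allow pair emission when
\[
\lambda\,C_n\frac{1-x}{x}\Big[x^{n+1}-\rho\big(1-(1-x)^{n+1}\big)\Big]>1 .
\]
Taking $x=0.7$ for $n=1$ and $x=0.8$ for $n=2$ shows that the channel is open
for $\lambda\ge2.25$.

For $\rho\ge1/4$ we use the spontaneous break-up of nuclei, following
Saveliev, Maccione and Sigl \cite{SMS}. As they do, we take the deficit of a
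nucleus to be the sum of those of its nucleons. Let a nucleus with $A\ge4$ and
momentum $p$ per nucleon emit a nucleon of momentum $3p/2$. Since $\Delta$ is
convex and $\Delta''$ is non-decreasing, the total deficit grows by at least
$\rho p^2\Delta''(p)/8$. The cost in ordinary energy is approximately
\[
\frac{m^2}{8p}\Big[\frac{4A}{6A-9}+\frac{8B}{m}\Big]<1.3\,\frac{m^2}{8p},
\]
where $B\le21$~MeV is the separation energy. This strong decay is therefore
open when $\rho p^3\Delta''(p)\ge2m^2$. The composition data \cite{Auger}
indicate nuclei with $p\simeq2.5$~EeV, such as helium at 10~EeV. Requiring
both channels to be closed gives the estimate
\[
M\gtrsim2\cdot10^{27}\GeV,\qquad \tilde M\gtrsim2\cdot10^{18}\GeV
\qquad\mbox{for any }\rho .
\]
Neither this estimate nor our limits apply to theories that deform or violate
the conservation of energy and momentum.

Ammosov and Volkov ended with the prospect of reaching $|v-1|\sim10^{-16}$ with
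gamma-ray bursts, and a recent search of this kind has a $1.9\sigma$ preference
for $M=5.8\cdot10^{17}$~GeV \cite{Lam}. Under the conditions of Section 3, that
value is excluded by almost ten orders of magnitude. By (\ref{any}), no
monotonic slowing law can delay a neutrino below 75~PeV by more than 14~ms per
Gpc.

\begin{thebibliography}{99}
\bibitem{AV} V. Ammosov and G. Volkov, {\it Can Neutrinos Probe Extra
Dimensions?}, preprint DFPD-00/TH/39 (2000).
\bibitem{EMN} J. Ellis, N.E. Mavromatos, D.V. Nanopoulos and G. Volkov,
Gen. Rel. Grav. 32 (2000) 1777.
\bibitem{ColG} S. Coleman and S.L. Glashow, Phys. Lett. B 405 (1997) 249;
Phys. Rev. D 59 (1999) 116008.
\bibitem{MN} G.D. Moore and A.E. Nelson, JHEP 09 (2001) 023.
\bibitem{CG} A.G. Cohen and S.L. Glashow, Phys. Rev. Lett. 107 (2011) 181803.
\bibitem{Alt} B. Altschul, J. Phys. Conf. Ser. 173 (2009) 012003.
\bibitem{DKM} J.S. D\'\i az, V.A. Kosteleck\'y and M. Mewes,
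Phys. Rev. D 89 (2014) 043005.
\bibitem{Bus} M. Bustamante, J.M. Carmona, J.L. Cort\'es, A. Gkioni and
M.A. Reyes, {\it Electron stability constrains neutrino time delays},
arXiv:2607.01339.
\bibitem{BL} F. Bezrukov and H.M. Lee, Phys. Rev. D 85 (2012) 031901,
arXiv:1112.1299.
\bibitem{Longo} M.J. Longo, Phys. Rev. D 36 (1987) 3276.
\bibitem{light} H. P\"as, S. Pakvasa and T.J. Weiler, hep-ph/0504096;
G.F. Giudice, S. Sibiryakov and A. Strumia, arXiv:1109.5682;
D. Marfatia, H. P\"as, S. Pakvasa and T.J. Weiler, arXiv:1112.0527.
\bibitem{BEM} V. Bernard, L. Elouadrhiri and U.-G. Mei\ss ner,
J. Phys. G 28 (2002) R1.
\bibitem{Car} J.M. Carmona, J.L. Cort\'es, J.J. Relancio and M.A. Reyes,
Phys. Rev. D 107 (2023) 043001.
\bibitem{MINOS} MINOS Collaboration, Phys. Rev. D 92 (2015) 052005.
\bibitem{TXS} J. Ellis, N.E. Mavromatos, A.S. Sakharov and
E.K. Sarkisyan-Grinbaum, Phys. Lett. B 789 (2019) 352.
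\bibitem{KM3} KM3NeT Collaboration, Commun. Phys. 8 (2025) 457,
arXiv:2502.12070.
\bibitem{Auger} Pierre Auger Collaboration, Phys. Rev. Lett. 109 (2012) 062002;
Phys. Rev. D 90 (2014) 122006; arXiv:2605.12598.
\bibitem{Aniso} Pierre Auger Collaboration, Astrophys. J. Lett. 762 (2013) L13.
\bibitem{Sat} P. Satunin, arXiv:2502.09548.
\bibitem{Lam} M. Lamoureux, J.M. Carmona, J.L. Cort\'es, A. Gkioni,
A. Kouchner and M.A. Reyes, arXiv:2610.25214.
\bibitem{SMS} A. Saveliev, L. Maccione and G. Sigl, JCAP 03 (2011) 046.
\end{thebibliography}

\end{document}
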